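\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}

\def\demo{\noindent{\sl Proof: }}
\def\findem{~\hfill$\square$\medskip}
\def\gC{{\mathbb C}}
\def\gZ{{\mathbb Z}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fB{{\mathfrak B}}
\def\fS{{\mathfrak S}}
\def\cO{{\cal O}}
\def\cS{{\cal S}}
\def\cT{{\cal T}}
\def\cV{{\cal V}}
\def\ad{{\mathrm{ad}\,}}
\def\End{{\mathrm{End}\,}}
\def\tr{{\mathrm{Tr}}}
\def\exter{{\textstyle\bigwedge}}

\begin{document}

\begin{center}
{\large\bf INVARIANT FORMS AND POLYVECTOR FIELDS\\
\bigskip
ON MODULI SPACES OF BUNDLES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An invariant alternating form on a simple Lie algebra defines
holomorphic polyvector fields on the moduli spaces of principal bundles
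over a curve. We solve Hitchin's injectivity problem for this
construction, for every simple group and every curve of genus at least
three. We then compute the cohomology of the tensor powers of the
tangent bundle for vector bundles of large rank. In particular, in genus
at least three and for $2\leq p\leq n/2$, every polyvector field of
degree $p$ on the moduli space of rank $n$ bundles with fixed
determinant is in a unique way an exterior polynomial in Hitchin's
fields.
\end{abstract}

Let $C$ be a smooth complex projective curve of genus $g\geq2$ with
canonical bundle $K$, and let $M$ be a moduli space of stable
$G$-bundles on $C$, with tangent bundle $T$. Hitchin \cite{H2} observed
that an invariant alternating $d$-form on the Lie algebra of $G$ defines
a linear map
\[ H^1(C,K^{1-d})\longrightarrow H^0(M,\exter^dT). \]
He raised the problem of its injectivity for $g>2$, and proposed to
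deduce it from a conjecture on primitive forms and the principal
$sl_2$-subalgebra. That conjecture has been reduced to the simply laced
case \cite{BK}. For $sl_n$ it was proved by Hitchin in the largest
primitive degree, and recently by Jia in prime degrees (see \cite{JIA}
for both results). A second question is whether the products of these
fields give all polyvector fields. For vector bundles, the results known
in this direction are the vanishing theorems for vector fields \cite{NR}
and for bivector fields \cite{H2}. The corresponding questions for
symmetric powers of $T$ are answered in \cite{H1,FT}. In this paper we
prove injectivity for all simple groups and all $g\geq3$, without using
the conjecture. We also answer the second question for vector bundles
whose rank is at least twice the degree.

In Section~\ref{pvf}, we fix the notation and state the theorem of
Teleman that we need. Section~\ref{inj} contains the proof of injectivity
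(Theorem~\ref{injective}). In Section~\ref{uni}, the cohomology of tensor
products of the universal bundle is expressed through contractions and
the Atiyah class. In Section~\ref{ten}, we deduce the cohomology of
$T^{\otimes p}$ and of $\exter^pT$ in large rank (Theorems~\ref{tensor}
and~\ref{exterior}).

\section{Polyvector fields and evaluation bundles}\label{pvf}

Cohomology groups without a specified space are taken on $C$. Tensor
products of line bundles are written multiplicatively. All operations on
complexes are derived.

\subsection{Construction}

Let $G$ be a connected complex group with simple Lie algebra $\fg$. The
stack of $G$-bundles on $C$ of a given topological type is smooth and
irreducible. We denote by $M$ the moduli space of the stable bundles of
this type whose automorphism group is the center of $G$. It is smooth, it
comes from a dense open substack, and its cotangent space at $P$ is
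$H^0(\ad P\otimes K)$.

An invariant form $\omega\in(\exter^d\fg^\ast)^G$ can be evaluated on $d$
cotangent vectors, which gives a section $\omega(\Phi_1,\dots,\Phi_d)$ of
$K^d$. Pairing this section with $H^1(K^{1-d})$ by Serre duality, one
gets Hitchin's map
\begin{equation}\label{hitchin}
(\exter^d\fg^\ast)^G\otimes H^1(K^{1-d})\longrightarrow H^0(M,\exter^dT).
\end{equation}
An element $\xi$ of the left hand side defines in the same way an
alternating form $\xi_P$ on $H^0(\ad P\otimes K)$ for every bundle $P$,
stable or not.

\subsection{Vector bundles}

Fix $n\geq2$ and a line bundle $\Lambda$ on $C$. Let $\fB$ be the stack
of rank $n$ bundles endowed with an isomorphism of their determinant with
$\Lambda$. Let $E$ be the universal bundle on $\fB\times C$, and $E_x$
its restriction to $\fB\times\{x\}$. The trace splits $\End E$ into its
scalar and traceless parts. Hence the complex
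$\cS=R\,\mathrm{pr}_{\fB\ast}(\End E)[1]$ splits as
\begin{equation}\label{split}
\cS=\cT\oplus\big(R\Gamma(C,\cO)[1]\otimes\cO_\fB\big),
\end{equation}
where $\cT$ is the tangent complex of $\fB$. It is perfect, of amplitude
$[-1,0]$. The stable locus of $\fB$ is a $\mu_n$-gerbe over the moduli
space $M_n$ of stable bundles with determinant $\Lambda$, and on this
locus $\cT$ is the pullback of $T$. The primitive forms of $sl_n$ are the
antisymmetrizations of $\tr(X_1\cdots X_d)$ for $d=3,5,\dots,2n-1$.

\subsection{Cohomology of evaluation bundles}

Let $V=\gC^n$. We say that the irreducible representation of $GL(V)$ with
highest weight $(\lambda_1,\dots,\lambda_n)$ is {\sl regular} if the
integers $\lambda_i+n-i$ are pairwise distinct modulo $n$. For a
representation $W$, let $r(W)$ be the number of its regular irreducible
constituents, counted with multiplicity. Let $W(x)$ be the bundle on
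$\fB$ associated with $W$ and $E_x$.

\begin{theo}[Teleman \cite{TEL}]\label{teleman}
For distinct points $z_1,\dots,z_m$ of $C$, the total dimension of
$H^\ast(\fB,W_1(z_1)\otimes\dots\otimes W_m(z_m))$ is
$r(W_1)\cdots r(W_m)$.
\end{theo}

For $\Lambda=\cO$, this is the Borel--Weil--Bott theorem of \cite{TEL}
for $SL_n$ at level zero. Indeed, a singular weight gives no cohomology,
and every regular weight is carried to $0$ by the affine Weyl group.

The statement for any $\Lambda$ follows. Let $z$ be different from the
$z_i$. The stack of bundles with a hyperplane in the fiber at $z$ is a
${\mathbb P}^{n-1}$-bundle over the stacks for both $\Lambda$ and
$\Lambda(-z)$, and the two universal bundles agree away from $z$. So the
cohomology is the same for $\Lambda$ and $\Lambda(-z)$. Finally, every
line bundle is defined by a divisor which avoids the $z_i$.

\section{Injectivity of Hitchin's map}\label{inj}

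In this section $g\geq3$. We shall evaluate $\xi_P$ at bundles which
reduce to a maximal torus, where it is given by multiplying sections of
line bundles. The following lemma is a classical application of the
base point free pencil trick \cite{ACGH}.

\begin{lem}\label{mult}
Let $A$ and $B$ be line bundles on $C$.\\
(i) If $B$ has no base points and $H^1(AB^{-1})=0$, then the map
$H^0(A)\otimes H^0(B)\to H^0(AB)$ is onto.\\
(ii) If $B$ is general of degree at least $g+1$, then it has no base
points and $H^0(K)\otimes H^0(B)\to H^0(KB)$ is onto.
\end{lem}

\demo Two sections of $B$ without common zero give an exact sequence
$0\to AB^{-1}\to A\oplus A\to AB\to0$. This proves (i).

For (ii), fix a reduced effective divisor $D$ of degree $\deg B-g-1$.
Then $B'=B(-D)$ is general of degree $g+1$, so it is a nonspecial pencil
without base points. By the same exact sequence, the kernel of
$H^0(K)\otimes H^0(B')\to H^0(KB')$ is $H^0(KB'^{-1})=0$. Both sides have
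dimension $2g$, so this map is onto. Since $B'$ is nonspecial, $H^0(B)$
maps onto $B|_D$. Hence $B$ has no base points, and
$H^0(K)\otimes H^0(B)$ maps onto $KB|_D$. Its image in $H^0(KB)$ contains
$H^0(KB(-D))$, so it is the whole space.\findem

Choose a maximal torus of $G$, with Lie algebra $\fh$, and root vectors
$e_\alpha$. Every class in $\pi_1(G)$ is represented by a cocharacter
which is zero or minuscule. So the given topological type contains
bundles $P_0$ induced from the torus for which
\[ \ad P_0=(\fh\otimes\cO)\oplus\bigoplus_\alpha e_\alpha\otimes L_\alpha,
\qquad \deg L_\alpha\in\{-1,0,1\}. \]
Here $L_\chi$ is the line bundle associated with a character $\chi$. We
choose the simple roots so that $\deg L_\alpha\leq0$ for each of them,
and we put $B_\alpha=KL_\alpha$.

We take $P_0$ general among the torus bundles of this degree. For
$\chi\neq0$, the map $P_0\mapsto L_\chi$ is onto a component of the
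Picard group. We may therefore assume that each $L_\alpha$, and each
$L_{\alpha-\beta}$ with $\alpha\neq\beta$, is general of its degree. In
particular every $B_\alpha$ is nonspecial, and
\begin{equation}\label{h1}
H^1(\ad P_0\otimes K)=\fh\otimes H^1(K)=\fh .
\end{equation}

Not every section of $\ad P_0\otimes K$ is a limit of cotangent vectors
of $M$. The next proposition provides enough sections which are.

\begin{prop}\label{limit}
Choose one section $s_\alpha\in H^0(B_\alpha)$ for each root $\alpha$.
If $\xi$ is in the kernel of (\ref{hitchin}), then $\xi_{P_0}$ vanishes
on the subspace spanned by $\fh\otimes H^0(K)$ and the
$e_\alpha\otimes s_\alpha$.
\end{prop}

\demo For a simple root $\alpha$, the space
$H^1(L_\alpha)=H^0(B_{-\alpha})^\ast$ has dimension at least $g-1\geq2$.
Choose a nonzero element $b_\alpha$ of it which annihilates
$s_{-\alpha}$, and put
\[ b=\sum_{\alpha\ \mathrm{simple}}e_\alpha\otimes b_\alpha\in H^1(\ad P_0). \]
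In a smooth atlas of the stack of $G$-bundles, take a general smooth
curve through a point over $P_0$, with tangent vector mapping to $b$.
This gives a family $P_t$ with Kodaira--Spencer class $b$ at $t=0$, whose
general member is in $M$.

Near $t=0$, the direct image of $\ad P_t\otimes K$ is represented by a
complex
\[ H^0(\ad P_0\otimes K)\otimes\cO\stackrel{t\,u(t)}{\longrightarrow}
H^1(\ad P_0\otimes K)\otimes\cO , \]
where $u(0)$ is, up to sign, the bracket with $b$. By (\ref{h1}),
\[ u(0)\Phi=\pm\sum_{\alpha\ \mathrm{simple}}
\langle b_\alpha,\Phi_{-\alpha}\rangle\,[e_\alpha,e_{-\alpha}] , \]
where $\Phi_{-\alpha}$ is the component of $\Phi$ in $H^0(B_{-\alpha})$.
This map is onto $\fh$, so $\ker u$ is a subbundle near $t=0$. Thus every
element of $\ker u(0)$ extends to a section of $\ad P_t\otimes K$ in the
family. Since $\xi_{P_t}=0$ for general $t$, the form $\xi_{P_0}$
vanishes on $\ker u(0)$. By the choice of the $b_\alpha$, this kernel
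contains the subspace of the statement.\findem

\begin{theo}\label{injective}
Let $g\geq3$. For every simple group $G$, every topological type and
every $d\geq1$, the map (\ref{hitchin}) is injective.
\end{theo}

\demo Let $\xi$ be in the kernel. We regard it as an invariant $d$-form
on $\fg$ with values in $H^0(K^d)^\ast$. The set of $X\in\fg$ such that
$i_X\xi=0$ is an ideal, so it is enough to show that it contains $\fh$.
We thus have to prove the vanishing of
\[ \ell=\xi\big(h_1,\dots,h_k,(e_\alpha)_{\alpha\in S}\big)\in H^0(K^d)^\ast \]
for $k\geq1$, $h_j\in\fh$, and any set $S$ of $d-k$ distinct roots.

By invariance under the torus, we may assume $\sum_{\alpha\in S}\alpha=0$.
We may also assume that $S$ is not empty. Indeed, an alternating form on
$\fh$ which is invariant under a root reflection is annihilated by the
corresponding coroot, so $\xi$ vanishes on $\fh$.

Let $S_-$ be the set of $\alpha\in S$ with $\deg L_\alpha=-1$, and let
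$S_+=S\setminus S_-$. The degrees add up to zero, so $S_+$ is not empty
and $|S_-|\leq(d-1)/2$. By Proposition~\ref{limit}, $\ell$ annihilates
all the products
\[ \eta_1\cdots\eta_k\prod_{\alpha\in S}s_\alpha,
\qquad \eta_j\in H^0(K),\quad s_\alpha\in H^0(B_\alpha). \]

We claim that the products of the $\eta_j$ and of the $s_\alpha$ with
$\alpha\in S_+$ span $H^0(K^k\prod_{S_+}B_\alpha)$. For $\alpha\in S_+$
one has $\deg B_\alpha\geq2g-2\geq g+1$. So Lemma~\ref{mult}(ii) applies
to one factor $K$ and one factor $B_\alpha$. We multiply by the other
factors one at a time, using Lemma~\ref{mult}(i). At the first step, the
bundle $AB^{-1}$ is either $B_\alpha$ or $KL_{\alpha-\beta}$ with
$\beta\neq\alpha$. It is general of degree at least $2g-3$, hence
nonspecial. At the later steps its degree is at least $4g-5>2g-2$. This
proves the claim.

For $\alpha\in S_-$, the bundle $B_\alpha$ is general of degree
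$2g-3\geq g$, so it has a nonzero section $s_\alpha$. Let $D$ be the sum
of the divisors of these sections. By the claim, $\ell$ annihilates
$H^0(K^d(-D))$.

Now $\ell$ does not depend on $P_0$, and a general line bundle of degree
at least $g$ has a section with no zero in a given finite set. Repeating
the argument with another general $P_0$, we find a divisor $D'$ of the
same degree, disjoint from $D$, such that $\ell$ annihilates
$H^0(K^d(-D'))$. One has
\[ \deg K^d(-D-D')\geq d(2g-2)-(d-1)(2g-3)=2g-3+d>2g-2 . \]
Therefore $H^0(K^d)=H^0(K^d(-D))+H^0(K^d(-D'))$, and $\ell=0$.\findem

Notice that hyperelliptic curves are included, and that the bound on the
genus is sharp. For $g=2$ and $G=SL_2$, the hyperelliptic involution
fixes every point of the threefold $M$. The image of the line
$\exter^3T_P^\ast M$ then lies in one of the two proper eigenspaces of
$H^0(K^3)$. Since $M$ is irreducible, one eigenspace serves for all $P$,
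and (\ref{hitchin}) has a kernel.

\section{Tensor products of the universal bundle}\label{uni}

We return to vector bundles, with $g\geq2$. We first count the regular
constituents of mixed tensor powers of $V$.

\begin{lem}\label{count}
Let $a,b\leq n/2$. Then $r(V^{\otimes a}\otimes V^{\ast\otimes b})$ is
$2^a\,a!$ if $a=b$, and is zero otherwise.
\end{lem}

\demo A regular weight satisfies $\sum\lambda_i\equiv0$ modulo $n$. Here
$\sum\lambda_i=a-b$, so we may assume $a=b$. Since $n\geq2a$, the
constituents have highest weights
\[ (\alpha_1,\dots,\alpha_a,0,\dots,0,-\beta_a,\dots,-\beta_1), \]
where $\alpha$ and $\beta$ are partitions of the same integer $q\leq a$.
The multiplicity of this weight is $\binom aq^2(a-q)!\,f^\alpha f^\beta$,
where $f^\alpha$ is the number of standard tableaux of shape $\alpha$
\cite{BEN}.

Modulo $n$, the numbers $\lambda_i+n-i$ are the $\alpha_i-i$, the
$j-1-\beta_j$ (for $1\leq i,j\leq a$), and the integers from $a$ to
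$n-a-1$. The first two sets lie in the interval $[-a,a-1]$. So the weight
is regular if and only if they are complementary in this interval. By
\cite[I.(1.7)]{MAC}, this means that $\beta$ is the transpose of
$\alpha$. As $\sum_{|\alpha|=q}(f^\alpha)^2=q!$, the number of regular
constituents is $\sum_q\binom aq^2(a-q)!\,q!=2^a\,a!$.\findem

Let $\Delta$ be the diagonal of $C\times C$, with coordinates $(x,y)$,
and let $\cO_\Delta^\vee$ be the derived dual of $\cO_\Delta$. On
$\fB\times C\times C$, restriction to the diagonal followed by
contraction is a map $E_x^\ast\otimes E_y\to\cO_\Delta$. We denote its
dual by
\[ c:\cO_\Delta^\vee\longrightarrow E_x\otimes E_y^\ast . \]
The fiber of $\cO_\Delta^\vee$ is zero off the diagonal, and is
$\gC\oplus K_x^{-1}[-1]$ at $(x,x)$. At this point, $c$ sends the first
summand to the identity of $E_x$. It sends the second one to the
obstruction to extending this identity to first order in $y$, which is
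the Kodaira--Spencer class in $H^1(\fB,\End E_x)$ of the family
$y\mapsto E_y$. This is the component along $C$ of the Atiyah class of
$E$.

Let $\pi:\fB\times C^{2p}\to C^{2p}$ be the projection, and let
$x_1,\dots,x_p,y_1,\dots,y_p$ be the coordinates on $C^{2p}$. For
$\sigma$ in the symmetric group $\fS_p$, put
\[ \cV=\bigotimes_{i=1}^pE_{x_i}\otimes E^\ast_{y_i},\qquad
F_\sigma=\bigotimes_{i=1}^p\cO^\vee_{\{x_i=y_{\sigma(i)}\}} . \]
The product of $p$ maps $c$ is a morphism $\pi^\ast F_\sigma\to\cV$.

\begin{prop}\label{wick}
For $n\geq2p$, the induced morphism
$\bigoplus_{\sigma\in\fS_p}F_\sigma\to R\pi_\ast\cV$ is an isomorphism.
\end{prop}

The case $p=1$ is the form, on the stack, of the full faithfulness
theorems of \cite{NAR,FK,BM}. Lee and Moon \cite{LM} have used Teleman's
theorem, in a similar range of ranks, to embed the derived categories of
symmetric products of $C$ in that of the moduli space. The proposition is
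close in spirit to their result.

\medskip
\demo Although $\fB$ is not quasi-compact, it has quasi-compact open
substacks whose complements have arbitrarily large codimension. In any
bounded range of degrees, $R\pi_\ast\cV$ can be computed on one of them.
So its cohomology sheaves are quasi-coherent, and its formation commutes
with flat base change. By Koszul resolutions, it also commutes with
restriction to regular closed subschemes of a regular base.

A complex with quasi-coherent cohomology on a noetherian scheme is zero
if its fibers at all points, closed or not, are zero
\cite[Lemma~2.12]{NEE}. The algebraic closure of each residue field of
$C^{2p}$ is abstractly isomorphic to $\gC$. It is therefore enough to
check the statement on the fiber at a closed point, for an arbitrary
complex curve.

Fix such a point. For $z\in C$, let $a_z$ be the number of $i$ with
$x_i=z$, and $b_z$ the number of $i$ with $y_i=z$. We say that $\sigma$
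is admissible if $x_i=y_{\sigma(i)}$ for all $i$. The map on the
cohomology of the fibers is
\begin{equation}\label{fiber}
\bigoplus_{\sigma\ \mathrm{admissible}}\ \bigotimes_{i=1}^p
\big(\gC\oplus K_{x_i}^{-1}[-1]\big)\longrightarrow
H^\ast\Big(\fB,\bigotimes_iE_{x_i}\otimes E_{y_i}^\ast\Big).
\end{equation}
By Theorem~\ref{teleman} and Lemma~\ref{count}, both sides are zero
unless $a_z=b_z$ for all $z$, and in that case both have dimension
$2^p\prod_za_z!$. It remains to prove that (\ref{fiber}) is injective.

Let $J$ be the Jacobian of $C$, and let $L_1,\dots,L_p$ be the Poincar\'e
bundles on $J^p\times C$. Since $n\geq p+1$, the family
\[ L_1\oplus\dots\oplus L_p\oplus\Lambda(L_1\cdots L_p)^{-1}
\oplus\cO^{\,n-p-1} \]
defines a map $J^p\to\fB$. We pull (\ref{fiber}) back along it. For an
admissible $\tau$, we project the coefficient bundle on the summand
\[ \bigotimes_iL_{i,x_i}\otimes L_{i,y_{\tau(i)}}^{-1}=\cO_{J^p}, \]
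obtained by choosing $L_i$ in the factors labelled $x_i$ and
$y_{\tau(i)}$.

The contraction of $L_i^{-1}$ with $L_j$ is zero for $i\neq j$. So this
projection annihilates the terms $\sigma\neq\tau$. On the term $\tau$, it
is the tensor product of $p$ maps
\[ \gC\oplus K_{x_i}^{-1}[-1]\longrightarrow H^\ast(J,\cO). \]
Each of them is the identity in degree zero. In degree one it is the
differential at $x_i$ of the Abel--Jacobi map, which is injective. By the
K\"unneth formula, the projection is injective on the term $\tau$. As
$\tau$ is arbitrary, (\ref{fiber}) is injective.\findem

\section{Tensor fields in large rank}\label{ten}

\subsection{Tensor powers of the tangent bundle}

On the subvariety $C^p\subset C^{2p}$ defined by $y_i=x_i$, the bundle
$\cV$ is the external product of $p$ copies of $\End E$. Its direct image
on $\fB$, shifted by $p$, is $\cS^{\otimes p}$. The restriction of
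$F_\sigma$ is an external product over the cycles of $\sigma$. A cycle of
length $k$ contributes the dual of the complex
\[ R_k=\bigotimes_{i\in\gZ/k}\big[\cO(-\Delta_{i,i+1})\to\cO\big] \]
on $C^k$. Here the $i$-th factor is the pullback of
$[\cO(-\Delta)\to\cO]$ by $(x_i,x_{i+1})$.

The first $k-1$ divisors meet transversally along the small diagonal
$\delta:C\to C^k$. The last factor restricts on it to
$[K\stackrel{0}{\to}\cO]$. So the cohomology sheaves of $R_k$ are
$\delta_\ast\cO$ in degree $0$ and $\delta_\ast K$ in degree $-1$. The
normal bundle of $\delta$ has determinant $K^{1-k}$. For
$Q_k=R\Gamma(C^k,R_k^\vee)[k]$, duality then gives an exact triangle
\begin{equation}\label{triangle}
R\Gamma(C,K^{1-k})[1]\longrightarrow Q_k\longrightarrow R\Gamma(C,K^{-k}).
\end{equation}

Let us introduce the graded vector spaces
\[ N_1=H^1(K^{-1})[-1],\qquad
N_k=H^1(K^{1-k})\oplus H^1(K^{-k})[-1]\quad(k\geq2). \]
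By (\ref{triangle}), $H^\ast(Q_k)=N_k$ for $k\geq2$. The space
$H^\ast(Q_1)$ is the sum of $N_1$ and of $H^\ast(C,\cO)[1]$, which has
dimension $g+1$. The maps $c$, followed by the projection $\cS\to\cT$,
define
\[ \gamma_k:N_k\longrightarrow H^\ast(\fB,\cT^{\otimes k}). \]

\begin{lem}\label{cyclic}
The image of $\gamma_k$ is fixed by the cyclic permutation of the $k$
factors. For $k\geq2$ and $\xi\in H^1(K^{1-k})$, the restriction of
$\gamma_k(\xi)$ to $M_n$ is, up to sign, the tensor field
\[ (\Phi_1,\dots,\Phi_k)\mapsto\langle\xi,\tr(\Phi_1\cdots\Phi_k)\rangle. \]
\end{lem}

\demo The construction is equivariant for the cyclic permutation. In a
local coordinate, $R_k$ is the Koszul complex with generators
$\varepsilon_i$ and differential $\varepsilon_i\mapsto x_i-x_{i+1}$. Its
two cohomology sheaves are generated by $1$ and by $\sum_i\varepsilon_i$,
which are both invariant. In passing to $Q_k$, the action is multiplied
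by the sign of the permutation twice: once by the determinant of the
normal bundle, and once by the $k$ shifts $[1]$. So the action on
$H^\ast(Q_k)$ is trivial.

The product of the $k$ contractions, followed by $R_k\to\delta_\ast\cO$,
is the map $\Phi_1\otimes\dots\otimes\Phi_k\mapsto\tr(\Phi_1\cdots\Phi_k)$.
The degree zero part of $\gamma_k$ is its Serre dual, which proves the
second assertion.\findem

For $\sigma\in\fS_p$, we multiply the maps $\gamma_{|o|}$ over the cycles
$o$ of $\sigma$, placing each of them in the tensor factors labelled by
$o$, in their cyclic order.

\begin{theo}\label{tensor}
Let $g\geq2$ and $n\geq2p$. These products define an isomorphism
\begin{equation}\label{cycles}
\bigoplus_{\sigma\in\fS_p}\ \bigotimes_{o\ \mathrm{cycle\ of}\ \sigma}N_{|o|}
\ \stackrel{\sim}{\longrightarrow}\ H^\ast(\fB,\cT^{\otimes p}).
\end{equation}
Moreover, $H^q(\fB,\cT^{\otimes p})=H^q(M_n,T^{\otimes p})$ whenever
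$p+q+2\leq(n-1)(g-1)$.
\end{theo}

\demo Restrict Proposition~\ref{wick} to $C^p$ and take cohomology. This
gives an isomorphism
\begin{equation}\label{cyclesS}
\bigoplus_{\sigma}\ \bigotimes_{o}H^\ast(Q_{|o|})
\ \stackrel{\sim}{\longrightarrow}\ H^\ast(\fB,\cS^{\otimes p}).
\end{equation}
By (\ref{split}), the right hand side maps onto
$H^\ast(\fB,\cT^{\otimes p})$. The part $H^\ast(C,\cO)[1]$ of
$H^\ast(Q_1)$ is mapped through the identity section of $\End E$, so the
projection to $\cT$ annihilates it. Hence (\ref{cycles}) is onto.

Let $\nu_p$ and $t_p$ be the dimensions of the left and right hand sides
of (\ref{cycles}). Let us compute the dimension of each side of
(\ref{cyclesS}). On the left, we sort the terms by the set of fixed
points of $\sigma$ which carry a factor $H^\ast(C,\cO)[1]$. On the right,
we expand by (\ref{split}). We get
\[ \sum_j\binom pj(g+1)^j\nu_{p-j}=\sum_j\binom pj(g+1)^jt_{p-j}. \]
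By induction $\nu_p=t_p$, so (\ref{cycles}) is an isomorphism.

A bundle which is not stable has a subbundle of some rank $k$, with
$0<k<n$, whose slope is at least that of the quotient. By Riemann--Roch,
such bundles form a locus of codimension at least $k(n-k)(g-1)$. Thus the
complement of the stable locus in the smooth stack $\fB$ has codimension
at least $(n-1)(g-1)$. Since $\cT^{\otimes p}$ is perfect of amplitude
$[-p,0]$, its cohomology with supports in this complement vanishes in
degrees less than $(n-1)(g-1)-p$. The last assertion follows.\findem

\subsection{Exterior powers}

Let $\cal F$ be the bigraded algebra
\[ {\cal F}=\exter\Big(\bigoplus_{m\geq1}H^1(K^{-2m})\Big)\otimes
\mathrm{Sym}\Big(\bigoplus_{m\geq0}H^1(K^{-2m-1})\Big), \]
where $H^1(K^{-2m})$ has bidegree $(2m+1,0)$ and $H^1(K^{-2m-1})$ has
bidegree $(2m+1,1)$. The algebra $\bigoplus_{p,q}H^q(M_n,\exter^pT)$ is
graded commutative for the total degree. So the antisymmetrizations of
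the $\gamma_{2m+1}$ define a homomorphism from $\cal F$ to it. By
Lemma~\ref{cyclic}, the generators of bidegree $(2m+1,0)$ with $m<n$ are
sent to Hitchin's fields for the primitive forms of $sl_n$, up to nonzero
constants.

\begin{theo}\label{exterior}
Let $g\geq2$, $n\geq2p$ and $p+q+2\leq(n-1)(g-1)$. Then the map
${\cal F}^{p,q}\to H^q(M_n,\exter^pT)$ is an isomorphism.
\end{theo}

\demo The group $H^q(M_n,\exter^pT)$ is the part of
$H^q(M_n,T^{\otimes p})$ on which $\fS_p$ acts by the sign. In
(\ref{cycles}), $\fS_p$ permutes the terms by conjugation of $\sigma$.
The terms with $m_k$ cycles of length $k$, for each $k$, thus form the
representation induced from the centralizer
$\prod_k(\gZ/k)\wr\fS_{m_k}$ acting on $\bigotimes_kN_k^{\otimes m_k}$.
By Lemma~\ref{cyclic}, the cyclic groups act trivially. The group
$\fS_{m_k}$ permutes the factors $N_k$ with the Koszul rule of signs.

We apply Frobenius reciprocity. A cycle of even length is an odd
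permutation, so a cycle type which contains one does not contribute. For
odd $k$, a cycle of length $k$ is an even permutation, and the exchange
of two such cycles is odd. So $N_k^{\otimes m_k}$ contributes
\[ \bigoplus_{i+j=m_k}\exter^i(N_k^0)\otimes\mathrm{Sym}^j(N_k^1), \]
where $N_k^0$ and $N_k^1$ are the parts of $N_k$ of degrees $0$ and $1$.
Taking the product over odd $k$ and the sum over cycle types gives
${\cal F}^{p,q}$ in degree $q$. The identification is by products of the
antisymmetrized $\gamma_k$, as required.\findem

\begin{cor}\label{generation}
Let $g\geq3$ and $2\leq p\leq n/2$. Every holomorphic polyvector field of
degree $p$ on $M_n$ is in a unique way an exterior polynomial in
Hitchin's fields for the primitive forms. The dimension of
$H^0(M_n,\exter^pT)$ is the coefficient of $t^p$ in
\[ \prod_{m\geq1}\big(1+t^{2m+1}\big)^{(4m+1)(g-1)} . \]
\end{cor}

\demo One has $(n-1)(g-1)\geq4p-2\geq p+2$, so Theorem~\ref{exterior}
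applies with $q=0$. By Riemann--Roch,
$\dim H^1(K^{-2m})=(4m+1)(g-1)$.\findem

Notice that for $p=1$, Theorem~\ref{tensor} gives back the isomorphism
$H^1(M_n,T)=H^1(C,K^{-1})$ of \cite{NR}. Taking invariants of $\fS_p$ in
(\ref{cycles}) gives the differential forms on the base of the Hitchin
system, in agreement with \cite{H1,FT}. Any other Schur functor of $T$
can be read from (\ref{cycles}) in the same way.

\section{Conclusions}

Hitchin's construction is injective for every simple group on every curve
of genus at least three, and this holds for all invariant forms, whether
primitive or not. The proof uses bundles reduced to a maximal torus. It
says nothing about the conjecture on the principal $sl_2$-subalgebra,
which is no longer needed for this purpose.

For vector bundles of rank $n\geq2p$, the cohomology of $T^{\otimes p}$
in the range of Theorem~\ref{tensor} is built from the trace on the
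algebra of endomorphisms and from the Atiyah class of the universal
bundle. In particular, Hitchin's fields freely generate the polyvector
fields in this range. We have not determined the polyvector fields of
higher degree, nor all of those for the other simple groups. Some
restriction is necessary for generation: for $g=n=2$ and odd degree, the
moduli space is an intersection of two quadrics in ${\mathbb P}^5$, and
$\exter^2T=\Omega^1(2)$ has nonzero sections.

\end{document}
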